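\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\St{\operatorname{St}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\tr{\operatorname{tr}}
\newcommand\bo{\mathbf o}
\newcommand\br{\mathbf r}
\newcommand\bl{\boldsymbol\ell}
\newcommand\sT{\mathscr T}
\newcommand\sC{\mathscr C}
\newcommand\sN{\mathscr N}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The exact representation growth of self-similar branched groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 11M41, 20E08, 20E22, 05A16}

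\begin{abstract}
We show that the representation zeta function of every rigid self-similar branched group has a square-root singularity at its abscissa of convergence $\sigma_0$.

We deduce that the number of irreducible representations of degree at most $T$ is asymptotic to $T^{\sigma_0}(\log T)^{-3/2}$ times a factor that is either constant or periodic in $\log T$. The periodic case occurs exactly when, for some prime $p$, the degrees have bounded prime-to-$p$ part, and the period is then $\log p$.

In particular, the Grigorchuk and Gupta--Sidki $p$-groups have asymptotically $c\,p^{j\sigma_0}j^{-3/2}$ irreducible representations of degree $p^j$.
\end{abstract}
\maketitle

\section{Introduction}
For a group $G$, write $\widehat G$ for the set of its irreducible finite-dimensional complex representations up to equivalence, and $r_n=r_n(G)$ for the number of those of degree $n$. If every $r_n$ is finite, then $G$ is \emph{rigid}, and we put
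\[\zeta_G(s)=\sum_{n\ge1}r_nn^{-s},\qquad R_G(T)=\sum_{n\le T}r_n.\]
When $\widehat G$ is infinite, the abscissa of convergence $\sigma_0$ of $\zeta_G$ equals $\limsup\log R_G(T)/\log T$. An asymptotic formula for $R_G(T)$ requires more: the leading singular term of $\zeta_G$ at $\sigma_0$, and the other singularities on the line $\Re s=\sigma_0$. This article provides both for self-similar branched groups.

\subsection{Self-similar branched groups}
These are groups $G$ embedded in $G^X\rtimes\Sym(X)$, for a set $X$ of $d\ge2$ letters, that have a normal subgroup $K$ of finite index containing $K^X$. We also require that $G$ have no finite orbit on infinite words; see Definition~\ref{def:branched}.

Bartholdi~\cite[Theorem~A]{Bar} showed that such a group is rigid exactly when $K/[K,K]$ is finite. In that case he showed that $0<\sigma_0<\infty$, that $\zeta_G$ is governed by a finite system of functional equations, and that $\zeta_G$ has a Puiseux expansion in $(s-\sigma_0)^{1/e}$ for some $e\le d$. His theorem does not determine $e$, nor the first singular term, nor the behaviour on the rest of the line $\Re s=\sigma_0$.

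Call $G$ \emph{$p$-periodic}, for a prime $p$, if the prime-to-$p$ parts of the degrees of its irreducible representations are bounded. Call it \emph{aperiodic} if there is no such prime.

\begin{mainthm}\label{thm:A}
Let $G$ be a self-similar group branched over $K$, with $K/[K,K]$ finite. Let $\Gamma$ be $G$ or, more generally, a subgroup of finite index in $G\wr\Sym(Y)$ for a non-empty finite set $Y$. Then $\zeta_\Gamma$ has an abscissa of convergence $\sigma_0\in(0,\infty)$ that depends only on $G$, and the following hold.
\begin{enumerate}
\item Near $\sigma_0$ there is a convergent expansion
\[\zeta_\Gamma(s)=\sum_{n\ge0}a_n(s-\sigma_0)^{n/2}\qquad\text{with }a_1<0.\]
\item If $G$ is aperiodic, then $\zeta_\Gamma$ is holomorphic at every other point of the line $\Re s=\sigma_0$, and
\[R_\Gamma(T)\sim\frac{|a_1|}{2\sqrt\pi\,\sigma_0}\cdot\frac{T^{\sigma_0}}{(\log T)^{3/2}}.\]
\item If $G$ is $p$-periodic, then the singularities on that line lie in $\sigma_0+\frac{2\pi i}{\log p}\Z$. There are constants $c_m\ge0$, indexed by the positive integers $m$ prime to $p$ and almost all zero, such that $\sum_mc_m=|a_1|\log p/(2\sqrt\pi)$ and
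\[r_n(\Gamma)=\Big(c_m+O\Big(\frac1{\log n}\Big)\Big)\frac{n^{\sigma_0}}{(\log n)^{3/2}}\qquad\text{for }n=mp^j.\]
Moreover, with $\{\cdot\}$ denoting the fractional part,
\[R_\Gamma(T)=\Big(\sum_m\frac{c_m\,p^{-\sigma_0\{\log_p(T/m)\}}}{1-p^{-\sigma_0}}+O\Big(\frac1{\log T}\Big)\Big)\frac{T^{\sigma_0}}{(\log T)^{3/2}}.\]
\end{enumerate}
\end{mainthm}

In both cases $R_G(T)$ lies between two positive multiples of $T^{\sigma_0}(\log T)^{-3/2}$. By \cite[Lemma~2.2]{LM}, so does the counting function of every group commensurable with $G$.

The two cases can usually be told apart from the action on the tree of words $X^*$. Let $\overline G$ be the closure of the image of $G$ in $\Aut(X^*)$.

\begin{mainthm}\label{thm:B}
Let $G$ be as in Theorem~\ref{thm:A}. If the profinite completion of $G$ is virtually pro-$p$, then $G$ is $p$-periodic. If $G$ is $p$-periodic, then $\overline G$ is virtually pro-$p$. All three conditions are therefore equivalent when $\overline G$ is the profinite completion of $G$.
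\end{mainthm}

The proofs apply equally to a profinite group $G$, with $K$ open, $[K,K]$ closed and all representations continuous.

\subsection{Historical background}
Passman and Temple~\cite{PT} gave lower bounds for the representation growth of the Gupta--Sidki groups. Bartholdi and de la Harpe~\cite{BH} treated iterated wreath products of a perfect permutation group. They found a functional equation and a root singularity of some order $e$ with $2\le e\le d$, and observed $e=2$ numerically for $A_5$. Bartholdi~\cite{Bar} extended their work to branched groups by means of Isaacs' character triples~\cite[Chapter~11]{Isa}. Jaikin-Zapirain~\cite{JZ} had used these triples for compact $p$-adic analytic groups, whose zeta functions have poles instead.

The exponent $3/2$ is familiar from the enumeration of trees, going back to P\'olya and Otter. The Drmota--Lalley--Woods theorem \cite[Theorem~VII.6]{FS} establishes it for non-linear polynomial systems that have non-negative coefficients and are strongly connected. Without strong connectivity, singularities of order $1/4,1/8,\dots$ do occur; see Banderier and Drmota~\cite{BD}.

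\subsection{What is new}
The system attached to a branched group has coefficients of both signs and need not be strongly connected. Both features appear for the Gupta--Sidki group in~\cite[\S2.2]{Bar}.

The signs are dealt with by a device from the theory of species~\cite{BLL}: the partial derivatives of the system are again counting series. The main new step is Proposition~\ref{prop:compare}. It says that the effect of changing a representation at one vertex of the tree is bounded independently of the depth of the vertex. This forces the eigenvalue $1$ of the Jacobian matrix to be simple, after which the local analysis is the one used for the Drmota--Lalley--Woods theorem. The second new step, Proposition~\ref{prop:primes}, determines the period by breaking a symmetry of prime order.

The rigidity criterion, the bounds $0<\sigma_0<\infty$ and the existence of a functional equation are due to Bartholdi. We prove again the parts that we use, since we need a particular form of the equation and we drop the transitivity and surjectivity assumptions of~\cite{Bar}. We obtain no error term in the aperiodic case, and we do not decide whether $\Re s=0$ is a natural boundary.

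\section{Illustrations}
We write $G\wr\Sym(Y)=G^Y\rtimes\Sym(Y)$. An element $g$ of this group is given by a permutation $y\mapsto gy$ and \emph{sections} $g|_y\in G$, with $(gh)|_y=g|_{hy}\,h|_y$.

\begin{defn}\label{def:branched}
A \emph{self-similar group} is a group $G$ with an embedding $G\le G\wr\Sym(X)$, where $2\le d=\#X<\infty$. Iterating gives embeddings $G\le G\wr\Sym(X^n)$ and an action on $X^*$, which need not be faithful. We always assume that $G$ has no finite orbit on $X^\N$. The group is \emph{branched over $K$} if $K$ is a normal subgroup of finite index with $K^X\le K$.
\end{defn}

The assumption on orbits holds if $G$ is transitive on each $X^n$, as are the groups in~\cite{Bar}. By K\"onig's lemma, it means that the size of the smallest orbit on $X^n$ tends to infinity. Normality of $K$ costs nothing, since $K$ may be replaced by its core. The decimal values below are the numerical estimates of~\cite{Bar,BH}, and no proof depends on them.

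\subsection{The Grigorchuk and Gupta--Sidki groups}
These are rigid branched $p$-groups, and all their degrees are powers of $p$. Only $m=1$ occurs in Theorem~\ref{thm:A}(3), so
\[r_{p^j}=\big(c+O(1/j)\big)\,p^{j\sigma_0}j^{-3/2}\qquad\text{with }c>0.\]
Here $\sigma_0\approx3.2933$ for the Grigorchuk group, and $\sigma_0\approx4.2501$ for the Gupta--Sidki $3$-group. Al\"eshin's group has finite index in the wreath product of the Grigorchuk group with $\Sym(4)$, by the computation in~\cite[\S2.1]{Bar}, so the theorem covers it too.

\subsection{Wreath products}
Let $W$ be the infinitely iterated wreath product of a perfect transitive group $Q\le\Sym(X)$. At least two primes divide $\#Q$, so $W$ is aperiodic by Theorem~\ref{thm:B}. Thus $e=2$ in \cite[Theorem~3]{BH} for every such $Q$. For $Q=A_5$ on five letters, the values $\sigma_0\approx1.1783$ and $a_1\approx-6.7408$ give $R_W(T)\sim c\,T^{\sigma_0}(\log T)^{-3/2}$ with $c\approx1.614$. The non-faithful example of~\cite[\S2.4]{Bar} is aperiodic for the same reason.

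\section{Representations of extensions}
Let $N$ be a normal subgroup of finite index in a group $E$. All representations that we meet have finite image, so Clifford theory applies as for finite groups \cite[Chapters~6 and~11]{Isa}. For $\theta\in\widehat N$ and $N\le H\le E$, let $H_\theta$ be the inertia group of $\theta$ in $H$. Let $\widehat H|\theta$ be the set of $\chi\in\widehat H$ whose restriction to $N$ contains $\theta$.

For a normalized $2$-cocycle $\alpha$, an \emph{$\alpha$-representation} is a map $\beta$ into invertible matrices with $\beta(g)\beta(h)=\alpha(g,h)\beta(gh)$. The representation $\theta$ extends to an $\alpha$-representation $\tilde\theta$ of $E_\theta$, for a cocycle $\alpha$ inflated from $E_\theta/N$. The class $[\alpha]\in H^2(E_\theta/N,\C^\times)$ depends only on $\theta$, and any normalized cocycle in it may be used. The map
\begin{equation}\label{eq:clifford}
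\beta\longmapsto\chi_\beta=\Ind_{H_\theta}^H(\tilde\theta\otimes\beta)
\end{equation}
is a bijection from the irreducible $\alpha^{-1}$-representations of $H_\theta/N$ to $\widehat H|\theta$.

Passing to a finite central extension gives the same theory for projective representations. Let $I_0\triangleleft I'$ be finite groups with a cocycle on $I'$, and let $\beta$ be an irreducible projective representation of $I_0$ for that cocycle, with stabilizer $A'\le I'/I_0$. Then the irreducible projective representations of $I'$ over $\beta$ have degrees
\begin{equation}\label{eq:twisted}
[I'/I_0:A']\cdot e_i\cdot\deg\beta,\qquad\text{where }e_i\mid\#A'\text{ and }\textstyle\sum_ie_i^2=\#A'.
\end{equation}

Define the \emph{weight} of $\theta$ in $H$ by
\[w_H(\theta,s)=\frac1{[H:H_\theta]}\sum_{\chi\in\widehat H|\theta}\Big(\frac{\deg\chi}{\deg\theta}\Big)^{-s}.\]
Each $\chi$ over $\theta$ lies over exactly $[H:H_\theta]$ elements of $\widehat N$. Hence
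\begin{equation}\label{eq:weight}
\zeta_H(s)=\sum_{\theta\in\widehat N}w_H(\theta,s)(\deg\theta)^{-s}.
\end{equation}
The following is a relative form of \cite[Lemma~2.2]{LM}.

\begin{lem}\label{lem:weight}
If $N\le S\le H$ and $s\ge0$, then
\[[H:S]^{-1-s}\,w_S(\theta,s)\le w_H(\theta,s)\le[H:S]\,w_S(\theta,s).\]
The first inequality is an equality if $H_\theta\le S$.
\end{lem}
\begin{proof}
By~\eqref{eq:clifford} we have $w_H=[H:H_\theta]^{-1-s}w_{H_\theta}$, and likewise for $S$. This proves the last claim.

Put $k=[H_\theta:S_\theta]\le[H:S]$. Join $\chi\in\widehat{H_\theta}|\theta$ to $\tau\in\widehat{S_\theta}|\theta$ if $\chi$ lies over $\tau$. In that case $\deg\tau\le\deg\chi\le k\deg\tau$. By Frobenius reciprocity, every $\chi$ and every $\tau$ has at least one and at most $k$ neighbours. So $k^{-1-s}w_{S_\theta}\le w_{H_\theta}\le k\,w_{S_\theta}$. Now use $k[H:H_\theta]=[H:S][S:S_\theta]$ and $[S:S_\theta]\le[H:H_\theta]$.
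\end{proof}

\section{Representation types}
\begin{defn}
The \emph{type} of $\theta\in\widehat N$, relative to $N\triangleleft E$, is the pair $(E_\theta/N,[\alpha])$. A type is \emph{abundant} if infinitely many elements of $\widehat N$ have that type.
\end{defn}

There are finitely many types. They play the role of the representation triples of~\cite[\S4]{Bar}, and the two lemmas below are versions of facts used there.

\begin{lem}\label{lem:types}
Let $N\le H\le E$. The list of the ratios $\deg\chi/\deg\theta$, for $\chi\in\widehat H|\theta$, depends only on the type of $\theta$. If $H\triangleleft E$, so does the list of pairs formed by that ratio and the type of $\chi$ relative to $H\triangleleft E$.
\end{lem}
\begin{proof}
The first claim follows from~\eqref{eq:clifford}. Suppose $H\triangleleft E$. Then $E_\theta/N$ acts on the $\beta$ by conjugation in the twisted group algebra, and~\eqref{eq:clifford} is equivariant. If $F/N$ is the stabilizer of $\beta$, then the inertia group of $\chi_\beta$ is $HF$, and $HF/H\cong F/H_\theta$. Extend $\beta$ to an $\alpha^{-1}\gamma$-representation $\tilde\beta$ of $F/N$, with $\gamma$ inflated from $F/H_\theta$. Then $\Ind_F^{HF}(\tilde\theta\otimes\tilde\beta)$ is a $\gamma$-representation extending $\chi_\beta$. So $\chi_\beta$ has type $(HF/H,[\gamma])$, which was computed from $\alpha$ and $\beta$ alone.
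\end{proof}

Now let $K\triangleleft G$ have finite index, and let $Y$ be a finite set. An irreducible representation of $K^Y$ is a tensor product $\theta=\bigotimes_y\rho_y$ of \emph{components} $\rho_y\in\widehat K$. An element $g\in G\wr\Sym(Y)$ conjugates $\theta$ to the representation whose component at $gy$ is the conjugate of $\rho_y$ by $g|_y$.

\begin{lem}\label{lem:tensor}
Let $\theta=\bigotimes\rho_y$ and $\theta'=\bigotimes\rho'_y$, where $\rho_y$ and $\rho'_y$ have the same type for each $y$. Then the cohomology classes of $\theta$ and $\theta'$ agree on the intersection $H$ of their inertia groups in $G\wr\Sym(Y)$, taken modulo $K^Y$.
\end{lem}
\begin{proof}
In each $H$-orbit on $Y$ choose a point $y_0$, and for each $y$ in that orbit choose $h_y\in H$ with $h_yy_0=y$. The section $h_y|_{y_0}$ carries $\rho_{y_0}$ to $\rho_y$, and also $\rho'_{y_0}$ to $\rho'_y$. After conjugating both $\theta$ and $\theta'$ by one element of $G^Y$, we may therefore assume that $\rho_y$ and $\rho'_y$ are constant on $H$-orbits. Then $h|_y\in G_{\rho_y}=G_{\rho'_y}$ for all $h\in H$.

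Extend $\rho_y$ and $\rho'_y$ to $\alpha_y$-representations with the same cocycle $\alpha_y$, making all choices constant on $H$-orbits. Let $P_h$ be the permutation of tensor factors given by $h$. Then $h\mapsto P_h\circ\bigotimes_y\tilde\rho_y(h|_y)$ extends $\theta$ to $H$, with cocycle $(g,h)\mapsto\prod_y\alpha_y(g|_{hy},h|_y)$. The same construction for $\theta'$ gives the same cocycle.
\end{proof}

\section{Branched groups}
From now on $G$ is as in Theorem~\ref{thm:A}. The first lemma is essentially in~\cite[\S5]{Bar}; the linear algebra in its proof is in the spirit of Ab\'ert~\cite{Abe}.

\begin{lem}\label{lem:kernel}
Every representation of $G$ of degree $m$ is trivial on $[K,K]^{X^n}$, for some $n$ depending only on $m$.
\end{lem}
\begin{proof}
Choose $n$ so that all orbits on $X^n$ have more than $m^2$ points. The images of the factors of $K^{X^n}$ commute with each other, and those indexed by one orbit $O$ are conjugate. Suppose that the latter are non-abelian, and pick non-commuting matrices $a_v,b_v$ in each of them. Taking the Lie bracket of a linear relation $\sum_{v\in O}c_va_v=0$ with $b_v$ gives $c_v=0$. So the $a_v$ are linearly independent, which contradicts $\#O>m^2$.
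\end{proof}

The subgroup $[K,K]$ is normal of finite index and contains $[K,K]^X$. We replace $K$ by $[K,K]$ once and for all, and put $B=G/K$. Every representation of $G$ is now trivial on a subgroup $K^{X^n}$, of finite index, with $n$ bounded in terms of the degree. By restriction and induction, all finite-index subgroups of the groups $G\wr\Sym(Y)$ are rigid, and their representations have finite image.

Applying the lemma to the action on the cosets of $\Gamma$, we see that $\Gamma$ contains $K^{Y\times X^n}$ for some $n$. We replace $Y$ by $Y\times X^n$, so that
\[K^Y\le\Gamma\le G\wr\Sym(Y).\]

The set $\widehat K$ is infinite, because $K$ has arbitrarily large orbits on the sets $X^n$. The \emph{depth} of $\rho\in\widehat K$ is the least $n$ such that $\rho$ is trivial on $K^{X^n}$. If $\rho$ is non-trivial, then the components of its constituents on $K^X$ have smaller depth than $\rho$.

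\subsection{Ratios of degrees}
Let $\Lambda\le\Q_{>0}^\times$ be the group generated by the ratios $\deg\rho/\deg\rho'$, where $\rho,\rho'\in\widehat K$ have the same type relative to $K\triangleleft G$. This group will control the singularities on the line $\Re s=\sigma_0$.

The closure $\overline G$ is an infinite self-similar profinite group. The closure $\overline K$ of the image of $K$ is open and normal in it, and contains $\overline K^X$. Let $\St(n)$ be the subgroup of $\overline G$ that fixes $X^n$ pointwise. Choose $D\ge1$ with $L:=\St(D)\le\overline K$. Then
\[L^{X^m}=\St(D+m)\qquad\text{for all }m\ge0.\]
Indeed, the left side lies in $\overline K$ and fixes $X^{D+m}$, while elements of the right side have their sections at level $m$ in $L$.

Let $\Pi$ be the set of primes dividing $[L:L^X]$. Then $L$ is a pro-$\Pi$ group, and $\Pi$ is non-empty because $L$ is infinite.

\begin{prop}\label{prop:primes}
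Every prime in $\Pi$ belongs to $\Lambda$.
\end{prop}

Until the end of this section, put $n=D+1$, $M=\St(n)=L^X$ and $N=L^{X^n}$. Representations of closed subgroups of $\overline G$ are continuous, and types in $\widehat L$ are relative to $L\triangleleft\overline G$. We first produce a representation with a symmetry of order $p$.

\begin{lem}\label{lem:symmetric}
Let $h\in L$ have prime order $p$ modulo $M$. There exist $\theta\in\widehat N$, all of whose components have abundant type, and $\phi\in\widehat{M_\theta}|\theta$, such that $h$ fixes both $\theta$ and $\phi$.
\end{lem}
\begin{proof}
We first show that every $g\in\overline G$ has infinite centralizer in $L$. If $g$ has infinite order, then $\langle g\rangle\cap L$ is infinite. Otherwise, choose $v\in X^*$ whose $g$-orbit has maximal length $k$. By maximality, $g^k$ fixes all words beginning with $v$. For $f\in L$, let $f_v\in L$ act as $f$ below $v$ and trivially elsewhere. Then the elements $\prod_{i=0}^{k-1}g^if_vg^{-i}$ are distinct and commute with $g$.

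Put $E=\langle h\rangle M$, and let $O_1,\dots,O_r$ be the orbits of $h$ on $X^n$. Let $g_i$ be the section of $h^{\#O_i}$ at a point of $O_i$. Let $c_i(m)$ be the number of elements of $L/L^{X^m}$ fixed by $g_i$. By the previous paragraph, $c_i(m)\to\infty$ as $m\to\infty$.

For $\mathbf m=(m_1,\dots,m_r)$, the subgroup $N_{\mathbf m}=\prod_i(L^{X^{m_i}})^{O_i}$ is normal in $E$, and $h$ has exactly $\prod_ic_i(m_i)$ fixed points on $N/N_{\mathbf m}$. The second orthogonality relation gives
\[\prod_ic_i(m_i)\le\sum_{\chi\in\widehat{E/N_{\mathbf m}}}|\tr\chi(h)|^2\le[E:N]\prod_ic_i(m_i).\]

Choose $m_0$ so that the finitely many elements of $\widehat L$ of non-abundant type are trivial on $L^{X^{m_0}}$. Choose $m\geq m_0$ so that $[E:N]\sum_ic_i(m_0)/c_i(m)<1$. Compare the sum for $(m,\dots,m)$ with the $r$ sums in which one entry is replaced by $m_0$. We find $\chi\in\widehat E$ with $\tr\chi(h)\ne0$ that is trivial on none of the subgroups $(L^{X^{m_0}})^{O_i}$.

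Since $h$ permutes the $N$-isotypic summands of $\chi$, it preserves one of them, belonging to $\theta$ say, and has non-zero trace on it. For the same reason, $h$ preserves an $M_\theta$-isotypic summand of that summand. This gives $\phi$.

The components of $\theta$ along $O_i$ are conjugate to each other. If one of them had non-abundant type, then $\theta$ would be trivial on $(L^{X^{m_0}})^{O_i}$. This subgroup is normal in $E$, so $\chi$ would be trivial on it, which is false.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:primes}]
We begin with two observations.

(a) Suppose that $\theta\in\widehat N$ satisfies $\overline G_\theta\le\overline K$. Then each $\chi\in\widehat{\overline K}|\theta$ has inertia group $\overline K$. Its pullback to $K$ is irreducible, has as inertia group the preimage $K^+$ of $\overline K$ in $G$, and extends to $K^+$. So the pullback has type $(K^+/K,1)$. Hence the degrees of all such $\chi$, for all such $\theta$, are congruent modulo $\Lambda$.

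(b) Call $\theta\in\widehat N$ \emph{free} if its components lie in distinct $\overline G$-orbits. Then $\overline G_\theta=M_\theta$, and this group depends only on the types of the components. If $\rho,\rho'\in\widehat L$ have the same type, complete them to free representations using the same remaining components. These have the same type by Lemma~\ref{lem:tensor}. By Lemma~\ref{lem:types} and~(a), it follows that $\deg\rho/\deg\rho'\in\Lambda$.

Let $p\in\Pi$, and assume by induction that all smaller primes of $\Pi$ lie in $\Lambda$. Take $h\in L$ of order $p$ modulo $M$, and take $\theta=\bigotimes\rho_v$ and $\phi$ from Lemma~\ref{lem:symmetric}. Let $(I,[\alpha])$ be the type of $\theta$ relative to $N\triangleleft\overline G$. The kernel of the action of $I$ on $X^n$ is $I_0=M_\theta/N$. Write $\phi=\tilde\theta\otimes\beta$, with $\beta$ an irreducible $\alpha^{-1}$-representation of $I_0$.

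Let $A\le L/M$ be the permutation group induced on $X^n$ by the stabilizer of $\beta$ in $L_\theta/N$. It contains the image of $h$. Choose $a\in A$ of order $p$ moving as few points as possible, and call its orbits on $X^n$ \emph{blocks}. Let $I'\le I$ be the subgroup that preserves every block. Each block lies below a single word of length $D$, so $I'\le L/N$. The stabilizer $A'$ of $\beta$ in $I'/I_0$ is therefore the subgroup of $A$ that preserves every block.

Blocks have size $1$ or $p$, so the prime factors of $\#A'$ are at most $p$, and they lie in $\Pi$. A Sylow $p$-subgroup of $A'$ containing $a$ induces a group of order $p$ on each non-trivial block. It acts faithfully on any one of these blocks, since a non-trivial element of the kernel would have order $p$ and move fewer points than $a$. Thus $p$ divides $\#A'$ exactly once.

We now build two representations of $N$ whose components have the same types as those of $\theta$. Since these types are abundant, there is a free one, $\theta''$. To build $\theta'=\bigotimes\rho'_v$, pick a point $v$ in each block and $\rho'_v$ of the same type as $\rho_v$, using distinct orbits for distinct blocks. For every other $w$ in the block of $v$, choose $g\in\overline G$ carrying $\rho_v$ to $\rho_w$, and let $\rho'_w$ be the image of $\rho'_v$ under $g$.

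Since $\rho_v$ and $\rho'_v$ have the same inertia group, the inertia group of $\theta'$ in $\overline G/N$ is $I'$. That of $\theta''$ is $I_0$. By Lemma~\ref{lem:tensor}, both cohomology classes are restrictions of $[\alpha]$.

Apply~\eqref{eq:twisted} to $\beta$. As $p^2\nmid\#A'$, one of the $e_i$ is prime to $p$; call it $e$. By~\eqref{eq:clifford}, the group $\overline K$ has irreducible representations over $\theta''$ and $\theta'$ of respective degrees
\[[\overline K:M_\theta]\deg\beta\,\deg\theta''\qquad\text{and}\qquad\frac e{\#A'}\,[\overline K:M_\theta]\deg\beta\,\deg\theta'.\]
These degrees are congruent modulo $\Lambda$ by~(a), and $\deg\theta''/\deg\theta'\in\Lambda$ by~(b). So $\#A'/e\in\Lambda$. This integer is $p$ times a product of smaller primes of $\Pi$, whence $p\in\Lambda$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}
\subsection{Abscissa of convergence}
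Let $\sigma_0$ be the abscissa of convergence of $\zeta_K$. By~\eqref{eq:weight} and Lemma~\ref{lem:weight}, for each $s\geq0$ the sum $\zeta_\Gamma(s)$ lies between two positive multiples of $\zeta_K(s)^{\#Y}$. So $\zeta_\Gamma$ has the same abscissa.

\begin{prop}
We have $0<\sigma_0<\infty$ and $\zeta_K(\sigma_0)<\infty$.
\end{prop}
\begin{proof}
Choose $k$ such that $K$ has no fixed point on $X^k$. Let $E_j(s)$ be the sum of $(\deg\chi)^{-s}$ over those $\chi\in\widehat K$ of depth at most $j$ and degree at least $2$. In particular $E_0=0$.

Each $\chi$ counted by $E_{j+1}$ lies over a representation $\theta$ of $K^{X^k}$ whose components have depth at most $j$. Each $\theta$ lies under at most $[K:K^{X^k}]$ such $\chi$. Only finitely many $\theta$ have all components of degree $1$. If $\theta$ has exactly one component of degree greater than $1$, then $\theta$ is not $K$-invariant, so $\deg\chi\ge2\deg\theta$. Hence there is $C\ge1$, independent of $j$ and of $s\ge0$, such that
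\[E_{j+1}\le C\,(2^{-s}+2^{-s}E_j+E_j^2)\qquad\text{whenever }E_j\le1.\]
If $2^{-s}\le(3C)^{-2}$, then $E_j\le(3C)^{-1}$ for all $j$ by induction. So $\sigma_0<\infty$.

Since $\widehat K$ is infinite, $\zeta_K(0)=\infty$ and $\sigma_0\ge0$. For $s>\sigma_0$, Lemma~\ref{lem:weight} gives $\zeta_K(s)\ge[K:K^X]^{-1-s}\zeta_K(s)^d$. So $\zeta_K(s)$ stays bounded as $s$ decreases to $\sigma_0$. By monotone convergence $\zeta_K(\sigma_0)<\infty$, and therefore $\sigma_0\neq0$.
\end{proof}

\subsection{Functional equation}
Let $\Omega$ be the set of $G$-orbits on $\widehat K$. The \emph{degree} of an orbit is the degree of its members. Its \emph{type} is the $B$-conjugacy class formed by the types of its members. Let $\sT$ be the set of types shared by infinitely many orbits. It is finite and non-empty, and every orbit of large enough degree has its type in $\sT$. For every type $t$ put
\[Z_t(s)=\sum_{o\in\Omega\text{ of type }t}(\deg o)^{-s},\]
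and let $Z=(Z_t)_{t\in\sT}$. These series converge absolutely on $\Re s\ge\sigma_0$. Those with $t\notin\sT$ are Dirichlet polynomials.

For a tuple of orbits $\bo=(o_x)$, put $\deg\bo=\prod_x\deg o_x$. The \emph{pattern} of $\bo$ consists of the types of the $o_x$ together with the relation $o_x=o_{x'}$. For $\bo\in\Omega^X$, define
\[W_t(\bo,s)=\sum_{\theta\in\prod o_x}\frac1{[K:K_\theta]}\sum_{\substack{\chi\in\widehat K|\theta\\G\chi\text{ of type }t}}\frac1{\#G\chi}\Big(\frac{\deg\chi}{\deg\theta}\Big)^{-s},\]
where $G\chi$ is the orbit of $\chi$. For $\bo\in\Omega^Y$, define $V(\bo,s)=\sum_{\theta\in\prod o_y}w_\Gamma(\theta,s)$. These are Dirichlet polynomials with non-negative coefficients, and neither $\sum_tW_t(\bo,s)$ nor $V(\bo,s)$ is the zero polynomial. As in~\eqref{eq:weight},
\begin{equation}\label{eq:sums}
Z_t(s)=\sum_{\bo\in\Omega^X}W_t(\bo,s)(\deg\bo)^{-s},\qquad\zeta_\Gamma(s)=\sum_{\bo\in\Omega^Y}V(\bo,s)(\deg\bo)^{-s}.
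\end{equation}

Both $W_t$ and $V$ depend only on the pattern of $\bo$. Indeed, if $\bo$ and $\bo'$ have the same pattern, there are type-preserving $G$-equivariant bijections $o_x\to o'_x$, which may be chosen equal whenever $o_x=o_{x'}$. They match each $\theta$ with a representation $\theta'$ having the same inertia group in the wreath product. Lemmas~\ref{lem:tensor} and~\ref{lem:types} then apply.

If $\bo$ lacks an entry at $x$ and $u\in\sT$, write $\bo\cup_xu$ for $\bo$ completed at $x$ by an orbit of type $u$ that does not occur in $\bo$. Its pattern is well defined.

\begin{lem}\label{lem:poly}
Let $f(\bo,s)$, for $\bo\in\Omega^Y$, be Dirichlet polynomials depending only on the pattern of $\bo$. There is a polynomial $\Phi_f(s,z)$ in $z=(z_u)_{u\in\sT}$, with coefficients holomorphic on $\Re s>\sigma_0/2$, such that for $\Re s\ge\sigma_0$
\begin{align*}
\Phi_f(s,Z(s))&=\sum_{\bo\in\Omega^Y}f(\bo,s)(\deg\bo)^{-s},\\
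\frac{\partial\Phi_f}{\partial z_u}(s,Z(s))&=\sum_{x\in Y}\sum_{\bo\in\Omega^{Y\setminus x}}f(\bo\cup_xu,s)(\deg\bo)^{-s},\\
\frac{\partial^2\Phi_f}{\partial z_u\partial z_{u'}}(s,Z(s))&=\sum_{x\ne x'}\sum_{\bo\in\Omega^{Y\setminus\{x,x'\}}}f((\bo\cup_xu)\cup_{x'}u',s)(\deg\bo)^{-s}.
\end{align*}
\end{lem}
\begin{proof}
Extend $f$ by zero to patterns that do not occur. By M\"obius inversion on partitions, we may write $f(\bo,s)=\sum_{\mathcal Q}g_{\mathcal Q}(\mathbf t,s)$. Here $\mathbf t$ is the tuple of types of $\bo$, and $\mathcal Q$ runs over the partitions of $Y$ on whose parts $\bo$ is constant. The first sum in the statement then equals
\[\sum_{\mathcal Q}\sum_{\mathbf t}g_{\mathcal Q}(\mathbf t,s)\prod_{Q\in\mathcal Q}Z_{t_Q}(\#Q\cdot s),\]
where $\mathbf t$ is constant, with value $t_Q$, on each part $Q$. Define $\Phi_f$ by replacing each factor $Z_u(s)$ with $u\in\sT$ by $z_u$. The remaining factors are holomorphic on $\Re s>\sigma_0/2$.

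Differentiating in $z_u$ selects a part $\{x\}$ of type $u$ and deletes its factor. The partitions that have $\{x\}$ as a part, and on whose other parts $\bo\in\Omega^{Y\setminus x}$ is constant, are exactly those on whose parts $\bo\cup_xu$ is constant. Expanding the remaining factors therefore gives the second formula. The third is obtained in the same way with two singleton parts.
\end{proof}

Applying the lemma to~\eqref{eq:sums}, we get polynomials $\Phi=(\Phi_t)_{t\in\sT}$ and $\Psi$ with
\begin{equation}\label{eq:fe}
Z(s)=\Phi(s,Z(s)),\qquad\zeta_\Gamma(s)=\Psi(s,Z(s)).
\end{equation}
Define the Jacobian matrix $J(s)$ by $J_{tu}(s)=\frac{\partial\Phi_t}{\partial z_u}(s,Z(s))$. Its entries are Dirichlet series with non-negative coefficients, convergent on $\Re s\ge\sigma_0$. The new entry of $\bo\cup_xu$ may be chosen of arbitrarily large degree, so
\begin{equation}\label{eq:abundant}
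W_t(\bo\cup_xu,s)=0\qquad\text{for }u\in\sT,\ t\notin\sT.
\end{equation}

The function $Z$ is continuous on $\Re s\ge\sigma_0$. The implicit function theorem therefore gives:
\begin{equation}\label{eq:ift}
\text{if $\Re s=\sigma_0$ and $1-J(s)$ is invertible, then $Z$ is holomorphic at $s$.}
\end{equation}

\subsection{The Jacobian matrix}
In this subsection $s$ is real and $s\ge\sigma_0$.

Given $o'\in\Omega$, restrict one of its members to $K^{X^n}$ and take an irreducible constituent. Let $\mu_n(o',o)$ be the number of components of this constituent that lie in $o$. All such constituents are $G$-conjugate, so this number is well defined. Restricting in two stages gives
\[\mu_{n+1}(o'',o)=\sum_{o'}\mu_n(o'',o')\,\mu_1(o',o).\]
Put
\[A_n(t,o)=\sum_{o'\text{ of type }t}\mu_n(o',o)\Big(\frac{\deg o'}{\deg o}\Big)^{-s}.\]

\begin{lem}\label{lem:limit}
Let $n\ge1$ and $t,u\in\sT$. As $\deg o\to\infty$ through orbits of type $u$, we have $A_n(t,o)\to(J(s)^n)_{tu}$.
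\end{lem}
\begin{proof}
The sum $A_1(t,o)$ is given by the formula for $J_{tu}(s)$ in Lemma~\ref{lem:poly}, with $o$ itself inserted at $x$. The two sums differ only in terms where $o$ occurs in $\bo$. These terms total $O((\deg o)^{-s})$, since $W_t$ is bounded. Next,
\[A_{n+1}(t,o)=\sum_{o'}A_n(t,o')\,\mu_1(o',o)\Big(\frac{\deg o'}{\deg o}\Big)^{-s}.\]
Only orbits with $\deg o'\ge\deg o$ contribute. By induction, we may replace $A_n(t,o')$ by $(J(s)^n)_{tu'}+o(1)$ uniformly, where $u'$ is the type of $o'$. The claim follows from the case $n=1$.
\end{proof}

\begin{prop}\label{prop:compare}
There are numbers $\Xi_n(s)>0$ such that, for all $n\ge1$, $o\in\Omega$ and $u\in\sT$,
\[\sum_{\text{all }t}A_n(t,o)\ge\frac{\Xi_n(s)}{\#B}\qquad\text{and}\qquad\frac{\Xi_n(s)}{\#B}\le\sum_{t\in\sT}(J(s)^n)_{tu}\le(\#B)^{3+s}\,\Xi_n(s).\]
\end{prop}
\begin{proof}
For $v\in X^n$, let $S_v$ be the stabilizer of $v$ in $K$, and put
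\[P_v=\{g\in S_v:g|_v\in K\},\qquad U_v=\{g\in S_v:g|_v=1\}.\]
Then $[S_v:P_v]\le\#B$. Moreover, $P_v$ is the direct product of $U_v$ and the factor of $K^{X^n}$ at $v$. So for $\rho\in\widehat K$ placed at $v$, and $\theta$ an irreducible representation of $K^{X^n\setminus v}$, we have
\[w_{P_v}(\rho\otimes\theta,s)=w_{U_v}(\theta,s),\]
whatever $\rho$ is. Define
\[\Xi_n(s)=\sum_{v\in X^n}[K:P_v]^{-1-s}\sum_\theta w_{U_v}(\theta,s)(\deg\theta)^{-s},\]
which is finite and positive.

Consider the sum
\[\Sigma(o)=\sum_{\chi\in\widehat K}\mu_n(G\chi,o)\Big(\frac{\deg\chi}{\deg o}\Big)^{-s}=\sum_{v\in X^n}\sum_{\rho\in o}\sum_\theta w_K(\rho\otimes\theta,s)(\deg\theta)^{-s}.\]
Orbits have at most $\#B$ members, so $\Sigma(o)/\#B\le\sum_tA_n(t,o)\le\Sigma(o)$. Lemma~\ref{lem:weight}, applied to $P_v\le K$, gives $\Sigma(o)\ge\Xi_n(s)$. This is the first inequality.

Suppose that no component of $\theta$ lies in $o$. Then the inertia group of $\rho\otimes\theta$ fixes $v$, so Lemma~\ref{lem:weight} gives
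\[w_K(\rho\otimes\theta,s)=[K:S_v]^{-1-s}w_{S_v}(\rho\otimes\theta,s)\le(\#B)^{2+s}[K:P_v]^{-1-s}w_{U_v}(\theta,s).\]
For fixed $n$, the other $\theta$ contribute $O((\deg o)^{-s})$. Hence
\[\Sigma(o)\le(\#B)^{3+s}\,\Xi_n(s)+O((\deg o)^{-s}).\]
Now let $\deg o\to\infty$ through orbits of type $u$. The terms $A_n(t,o)$ with $t\notin\sT$ eventually vanish, and Lemma~\ref{lem:limit} gives the remaining inequalities.
\end{proof}

\begin{lem}\label{lem:critical}
The matrix $J(\sigma_0)$ has spectral radius $1$. Moreover, the difference quotient $(Z(s)-Z(\sigma_0))/(s-\sigma_0)$ is unbounded as $s$ decreases to $\sigma_0$.
\end{lem}
\begin{proof}
Fix an orbit $o$ of degree at least $2$. We claim that
\[\sum_{n\ge0}\mu_n(o',o)\le\log_2\deg o'\qquad\text{for all }o'\in\Omega.\]
The left side is $0$ if $o'$ is trivial. It is $1$ if $o'=o$, since components at positive levels have smaller depth than $o$. Otherwise it is the sum of the same quantities over the $d$ components of $o'$ at level one, and the product of their degrees is at most $\deg o'$. The claim follows by induction on depth.

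Together with Proposition~\ref{prop:compare}, this gives a finite constant $C(s)$ with
\begin{equation}\label{eq:susc}
\sum_{n\ge1}\|J(s)^n\|\le C(s)\sum_{o'\in\Omega}(\log\deg o')(\deg o')^{-s},
\end{equation}
where $\|\cdot\|$ is the largest column sum. The right side is finite for $s>\sigma_0$, so $J(s)$ then has spectral radius less than $1$. By continuity, $J(\sigma_0)$ has spectral radius at most $1$.

If it were less than $1$, then $\sum_tZ_t$ would be holomorphic at $\sigma_0$ by~\eqref{eq:ift}. This is a Dirichlet series with non-negative coefficients and abscissa $\sigma_0$, so Landau's theorem forbids it. The spectral radius is therefore $1$, and both sides of~\eqref{eq:susc} are infinite at $\sigma_0$. The last assertion follows by monotone convergence.
\end{proof}

Write $J=J(\sigma_0)$. Call a set $\sC\subseteq\sT$ \emph{closed} if $u\in\sC$ and $J_{tu}>0$ imply $t\in\sC$. Fix a minimal non-empty closed set $\sC$, and put $\sN=\sT\setminus\sC$. Then $J_{\sN\sC}=0$, and $J_{\sC\sC}$ is irreducible.

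\begin{prop}\label{prop:simple}
The block $J_{\sC\sC}$ has spectral radius $1$, and the block $J_{\sN\sN}$ has spectral radius less than $1$. Consequently $1$ is an algebraically simple eigenvalue of $J$, with a strictly positive left eigenvector $\bl$ and a non-negative right eigenvector $\br$.
\end{prop}
\begin{proof}
For any $u,u'\in\sT$ there is $t\in\sT$ with $J_{tu}>0$ and $J_{tu'}>0$. To see this, take a tuple $\bo\in\Omega^X$ of distinct orbits, two of which have types $u$ and $u'$. Take $t$ with $W_t(\bo,s)\ne0$, and apply Lemma~\ref{lem:poly} and~\eqref{eq:abundant}. Choosing $u'\in\sC$, we see that every column of $J$ has a positive entry in a row indexed by $\sC$.

By the Perron--Frobenius theorem, $J_{\sC\sC}$ has a simple eigenvalue $\lambda>0$, equal to its spectral radius, with a positive left eigenvector $\bl_\sC$. The column sums of $J^n$ indexed by $\sC$ therefore lie between two positive multiples of $\lambda^n$. By Proposition~\ref{prop:compare}, so do all column sums of $J^n$. Lemma~\ref{lem:critical} now shows that $\lambda=1$, and that the powers $J^n$ are bounded.

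Next,
\[\bl_\sC\,(J^n)_{\sC\sN}=\bl_\sC\,J_{\sC\sN}\sum_{j<n}(J_{\sN\sN})^j.\]
The left side is bounded, and the row vector $\bl_\sC J_{\sC\sN}$ is strictly positive. So $\sum_j(J_{\sN\sN})^j$ converges. Finally, take
\[\bl=\big(\bl_\sC,\ \bl_\sC J_{\sC\sN}(1-J_{\sN\sN})^{-1}\big),\]
and let $\br$ be the right Perron vector of $J_{\sC\sC}$ extended by zero.
\end{proof}

\subsection{Singularities}
\begin{prop}\label{prop:sqrt}
Near $\sigma_0$, the vector $Z(s)$ is a holomorphic function of $\sqrt{s-\sigma_0}$, and for some $\kappa>0$
\[Z(s)=Z(\sigma_0)-\kappa\,\br\sqrt{s-\sigma_0}+O(s-\sigma_0).\]
\end{prop}
\begin{proof}
Write $s=\sigma_0+\delta$ and $z=Z(\sigma_0)+\xi\br+\eta$, with $\xi\in\C$ and $\eta\in\ker\bl$. By Proposition~\ref{prop:simple}, $1-J$ is invertible on $\ker\bl$. Project the equation $\Phi(s,z)-z=0$ onto $\ker\bl$ along $\br$. The implicit function theorem solves the projected equation by a holomorphic function $\eta=\eta(\delta,\xi)=O(|\delta|+|\xi|^2)$.

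Since $\bl(J-1)=0$, the remaining equation $\bl(\Phi(s,z)-z)=0$ is a holomorphic relation
\begin{equation}\label{eq:reduced}
b_1\delta+b_2\xi^2+O(|\delta|^2+|\delta\xi|+|\xi|^3)=0,
\end{equation}
in which $b_1$ is real and
\[b_2=\frac12\sum_{t,u,u'\in\sT}\bl_t\,\br_u\,\br_{u'}\,\frac{\partial^2\Phi_t}{\partial z_u\partial z_{u'}}(\sigma_0,Z(\sigma_0)).\]
By Lemma~\ref{lem:poly}, all these second derivatives are non-negative. By $d\ge2$ and~\eqref{eq:abundant}, their sum over $t$ is positive for each $u,u'$. So $b_2>0$.

For small $\delta$ with $\Re\delta\ge0$, the point $z=Z(s)$ gives a continuous solution $\xi(\delta)$ of~\eqref{eq:reduced} with $\xi(0)=0$. If $b_1=0$, then~\eqref{eq:reduced} forces $\xi(\delta)=O(\delta)$. This would give $Z(s)-Z(\sigma_0)=O(\delta)$, contrary to Lemma~\ref{lem:critical}. So $b_1\ne0$, and~\eqref{eq:reduced} is equivalent to a holomorphic relation $\delta=-(b_2/b_1)\xi^2+O(\xi^3)$.

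Since $\xi(\delta)$ is real for $\delta>0$, we have $b_1<0$. Taking a square root and inverting shows that $\xi(\delta)$ is a holomorphic function of $\sqrt\delta$, with leading term $\pm\sqrt{-b_1\delta/b_2}$. The sign is negative because each $Z_t$ decreases along the real axis.
\end{proof}

By~\eqref{eq:fe}, the function $\zeta_\Gamma$ is also holomorphic in $\sqrt{s-\sigma_0}$, and
\[a_1=-\kappa\sum_{u\in\sT}\br_u\frac{\partial\Psi}{\partial z_u}(\sigma_0,Z(\sigma_0)).\]
Each of these partial derivatives is positive by Lemma~\ref{lem:poly}, so $a_1<0$. This proves Theorem~\ref{thm:A}(1).

\begin{prop}\label{prop:line}
If $Z$ is not holomorphic at $s=\sigma_0+i\tau$, with $\tau$ real, then $\lambda^{i\tau}=1$ for all $\lambda\in\Lambda$.
\end{prop}
\begin{proof}
By~\eqref{eq:ift}, the matrix $J(s)$ has eigenvalue $1$. We have $|J_{tu}(s)|\le J_{tu}$ for all $t,u$. So $J(s)$ is block triangular and, by Proposition~\ref{prop:simple}, the eigenvalue comes from the block $J(s)_{\sC\sC}$. Decreasing an entry of an irreducible non-negative matrix strictly decreases its spectral radius. Hence $|J_{tu}(s)|=J_{tu}$ for all $t,u\in\sC$. It follows that $n^{i\tau}$ is constant on the set of those $n$ for which $n^{-s}$ occurs in the Dirichlet series $J_{tu}(s)$.

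Let $o,o'$ be orbits of the same type, and fix $u\in\sC$ and $x\in X$. Choose $\bo,\bo'\in\Omega^{X\setminus x}$ that have $o$, respectively $o'$, at one position, and that have the same entries, different from $o$ and $o'$, elsewhere. Then $\bo\cup_xu$ and $\bo'\cup_xu$ have the same pattern.

Choose $t$ such that $W_t(\bo\cup_xu,s)$ contains a non-zero term, a multiple of $k^{-s}$ say. Then $t\in\sC$, and both $(k\deg\bo)^{-s}$ and $(k\deg\bo')^{-s}$ occur in $J_{tu}(s)$. So $(\deg o/\deg o')^{i\tau}=1$, and these ratios generate $\Lambda$.
\end{proof}

\subsection{Coefficients}
We use two transfer theorems.

\emph{Delange's theorem}~\cite[Th\'eor\`eme~III]{Del}. Let $F(s)=\sum f_nn^{-s}$ have non-negative coefficients and converge for $\Re s>\sigma_0>0$. Suppose that $F$ is holomorphic at all points of $\Re s=\sigma_0$ other than $\sigma_0$. Suppose also that $F(s)=g(s)(s-\sigma_0)^{-1/2}+h(s)$ near $\sigma_0$, with $g,h$ holomorphic there and $g(\sigma_0)\ne0$. Then
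\[\sum_{n\le T}f_n\sim\frac{g(\sigma_0)}{\sqrt\pi\,\sigma_0}\,T^{\sigma_0}(\log T)^{-1/2}.\]

\emph{Singularity analysis}~\cite[Chapter~VI]{FS}. Let a power series $F(q)$ converge for $|q|<q_0$ and be holomorphic at all points of $|q|=q_0$ other than $q_0$. Suppose that it has a convergent expansion $\sum_{k\geq0}f_k(1-q/q_0)^{k/2}$ near $q_0$. Then its coefficient of $q^j$ is
\[\Big(-\frac{f_1}{2\sqrt\pi}+O(1/j)\Big)\,q_0^{-j}j^{-3/2}.\]

By Proposition~\ref{prop:primes}, the group $\Lambda$ contains a prime $p$. There are two cases.

\smallskip
\emph{Case 1: $\Lambda\ne p^\Z$.} Then $\Lambda$ contains a rational number $\lambda$ with $\log\lambda/\log p$ irrational. By Proposition~\ref{prop:line} and~\eqref{eq:fe}, the only singularity of $\zeta_\Gamma$ on the line $\Re s=\sigma_0$ is $\sigma_0$. Delange's theorem applies to $-\zeta_\Gamma'(s)=\sum r_n(\log n)n^{-s}$, with $g(\sigma_0)=|a_1|/2$, and gives
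\[\sum_{n\le T}r_n\log n\sim\frac{|a_1|}{2\sqrt\pi\,\sigma_0}\,T^{\sigma_0}(\log T)^{-1/2}.\]
Partial summation yields the formula in Theorem~\ref{thm:A}(2).

In this case $G$ is aperiodic. Otherwise its degrees would lie in finitely many geometric progressions with the same ratio. Then, for some $\varepsilon>0$, the function $R_G$ would be constant on intervals $[T,(1+\varepsilon)T]$ with $T$ arbitrarily large. This contradicts the formula just proved, applied to $\Gamma=G$.

\smallskip
\emph{Case 2: $\Lambda=p^\Z$.} By Proposition~\ref{prop:line}, the singularities of $Z$ and $\zeta_\Gamma$ on the line lie in $\sigma_0+\frac{2\pi i}{\log p}\Z$. The prime-to-$p$ part of the degree of an orbit is determined by its type. So the degrees of $K$, $G$ and $\Gamma$ have only finitely many prime-to-$p$ parts, and $G$ is $p$-periodic. Since the degrees are unbounded, $G$ is not periodic for any other prime.

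For each $m$ prime to $p$, let $V_m(\bo,s)$ be the part of $V(\bo,s)$ that comes from representations of $\Gamma$ with degree in $mp^\Z$. It still depends only on the pattern of $\bo$. Put $F_m(q)=\sum_jr_{mp^j}(\Gamma)\,q^j$. Lemma~\ref{lem:poly} gives polynomials $\Psi_m$ with
\[m^{-s}F_m(p^{-s})=\Psi_m(s,Z(s)).\]
By Proposition~\ref{prop:sqrt}, the right side is holomorphic in $\sqrt{s-\sigma_0}$ near $\sigma_0$. Write $-\nu_m$ for its coefficient of $\sqrt{s-\sigma_0}$. Then $\nu_m\ge0$ by Lemma~\ref{lem:poly}, and $\sum_m\nu_m=|a_1|$.

Put $q=p^{-s}$ and $q_0=p^{-\sigma_0}$, so that $s-\sigma_0\sim(1-q/q_0)/\log p$. Each $F_m$ satisfies the hypotheses of singularity analysis, with $f_1=-m^{\sigma_0}\nu_m/\sqrt{\log p}$. This gives the formula for $r_n$ in Theorem~\ref{thm:A}(3), with $c_m=\nu_m\log p/(2\sqrt\pi)$.

Finally, the largest integer $mp^j\le T$ is $Tp^{-\{\log_p(T/m)\}}$. Summing the resulting nearly geometric series over $j$, and then over $m$, gives the formula for $R_\Gamma(T)$.

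\smallskip
Cases 1 and 2 are thus exactly the aperiodic and the $p$-periodic case. This completes the proof of Theorem~\ref{thm:A}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
All representations of $G$ have finite image. If the profinite completion of $G$ is virtually pro-$p$, then some normal subgroup of finite index has only powers of $p$ as degrees, so $G$ is $p$-periodic.

If $G$ is $p$-periodic, then we are in Case 2 and $\Lambda=p^\Z$. Proposition~\ref{prop:primes} gives $\Pi=\{p\}$, so the open subgroup $L$ of $\overline G$ is pro-$p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abe} M. Ab\'ert, \emph{Representing graphs by the non-commuting relation}, Publ. Math. Debrecen \textbf{69} (2006), 261--269.
\bibitem{BD} C. Banderier and M. Drmota, \emph{Formulae and asymptotics for coefficients of algebraic functions}, Combin. Probab. Comput. \textbf{24} (2015), 1--53.
\bibitem{Bar} L. Bartholdi, \emph{Representation zeta functions of self-similar branched groups}, Groups Geom. Dyn. \textbf{11} (2017), 29--56; arXiv:1303.1805.
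\bibitem{BH} L. Bartholdi and P. de la Harpe, \emph{Representation zeta functions of wreath products with finite groups}, Groups Geom. Dyn. \textbf{4} (2010), 209--249; arXiv:0809.0131.
\bibitem{BLL} F. Bergeron, G. Labelle and P. Leroux, \emph{Combinatorial species and tree-like structures}, Cambridge University Press, 1998.
\bibitem{Del} H. Delange, \emph{G\'en\'eralisation du th\'eor\`eme de Ikehara}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 213--242.
\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.
\bibitem{Isa} I. M. Isaacs, \emph{Character theory of finite groups}, AMS Chelsea Publishing, 2006.
\bibitem{JZ} A. Jaikin-Zapirain, \emph{Zeta function of representations of compact $p$-adic analytic groups}, J. Amer. Math. Soc. \textbf{19} (2006), 91--118.
\bibitem{LM} A. Lubotzky and B. Martin, \emph{Polynomial representation growth and the congruence subgroup problem}, Israel J. Math. \textbf{144} (2004), 293--316.
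\bibitem{PT} D. S. Passman and W. V. Temple, \emph{Representations of the Gupta--Sidki group}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1403--1410.
\end{thebibliography}
\end{document}
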